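\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An explicit Lyapunov function gives global stability\\ for the 2-dimensional Ricker map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Consider the delayed Ricker equation $x_{k+1}=x_ke^{\alpha-x_{k-1}}$. Bartha, Garab and Krisztin showed, using normal form estimates and rigorous computer calculations, that its positive equilibrium is globally stable for $0<\alpha\le 1$. This settled the delay one case of a conjecture of Levin and May. We give a short elementary proof of their theorem, with no use of a computer. One explicit Lyapunov function covers the whole parameter range, including the critical value $\alpha=1$.
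\end{abstract}

\section{Introduction}

Ricker's model \cite{Ricker} of 1954 describes successive generations of a population by the rule $x_{k+1}=x_ke^{\alpha-x_k}$, where $\alpha>0$. If the population reacts to its own density only after $d$ generations, one arrives at
\begin{equation}\label{eq-delay}
  x_{k+1}=x_ke^{\alpha-x_{k-d}}.
\end{equation}
This equation was studied in 1976 by Levin and May \cite{LM}. According to their conjecture, the equilibrium $\alpha$ attracts every positive solution whenever it is locally stable.

Global stability was obtained by Liz, Tkachenko and Trofimchuk \cite{LTT} for $\alpha<\frac{3}{2(d+1)}$, and by Tkachenko and Trofimchuk \cite{TT} for $\alpha<\frac{3}{2(d+1)}+\frac{1}{2(d+1)^2}$. We are concerned with $d=1$, where these conditions read $\alpha<3/4$ and $\alpha<7/8$. In this case \eqref{eq-delay} is the iteration of the 2-dimensional Ricker map
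\[
  F_\alpha:\R^2_+\to\R^2_+,\qquad F_\alpha(x,y)=(y,\,ye^{\alpha-x}),
\]
on the open quadrant $\R^2_+=(0,\infty)^2$. The Jacobian determinant at the fixed point $\ua=(\alpha,\alpha)$ equals $\alpha$, so $\ua$ is unstable for $\alpha>1$.

Bartha, Garab and Krisztin \cite{BGK} proved global stability for all $\alpha\in(0,1]$, and with it the conjecture for $d=1$. They find an explicit attracting neighbourhood of $\ua$ by bounding the remainder in the Neimark--Sacker normal form. They then verify, by interval arithmetic on more than a thousand parameter intervals and with graphs of up to three million vertices, that every trajectory reaches this neighbourhood. Dud\'as \cite{Dudas} later treated the delayed logistic map by a similar method. We know of no earlier proof of the theorem of \cite{BGK} that avoids the computer, and the purpose of this paper is to give one.

The paper is arranged in three steps. In Section \ref{sec-quadrant} we prove the inequality $x_{k+3}\le e^{1-x_k}$, confine each trajectory to a compact subset of $\R^2_+$, and exclude cycles of period three. In Section \ref{sec-lyapunov} we deduce that $w_k=\ln(x_{k+3}/x_k)$ satisfies a linear equation $w_{k+2}=w_{k+1}-p_kw_k$ with $0<p_k<1$, which yields a Lyapunov function. In Section \ref{sec-end} this function gives the theorem of \cite{BGK}:

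\begin{theorem}\label{thm-main}
Let $0<\alpha\le 1$. The fixed point $\ua$ of $F_\alpha$ is locally stable, and $\lim_{n\to\infty}F_\alpha^n(z)=\ua$ for every $z\in\R^2_+$.
\end{theorem}

The new idea is to compare a solution with its own shift by three steps, and to observe that the resulting coefficient $p_k$, a logarithmic mean, is less than one. The other ingredients are known. Substituting the equation into itself, as in Lemma \ref{lem-bound}, is a standard way to bound solutions; see \cite[Section 2]{BGK} and \cite[Section 1]{AC}. The distance from a point to its image serves as a Lyapunov function in Edelstein's fixed point theorem \cite{Edelstein}, much as the length of the vector field does in Krasovskii's method for differential equations. Polygonal norms are a classical tool for linear systems with varying coefficients, see Brayton and Tong \cite{BT}. Section \ref{sec-end} is the usual argument of Lyapunov and LaSalle \cite{LaSalle}. The proof below does not rely on any result from these works.

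\subsection*{Notations and definitions}
From now on $\alpha\in(0,1]$ is fixed and $F=F_\alpha$. To a point $z=(x_0,x_1)\in\R^2_+$ we associate the positive sequence $(x_k)_{k\ge0}$ given by
\begin{equation}\label{eq-main}
  x_{k+2}=x_{k+1}e^{\alpha-x_k},\qquad k\ge 0,
\end{equation}
so that the $k$th iterate of $z$ is $F^k(z)=(x_k,x_{k+1})$. Local stability of $\ua$ means that every neighbourhood $B$ of $\ua$ contains a neighbourhood $U$ of $\ua$ such that $F^n(U)\subseteq B$ for all $n\ge0$. We shall twice use the elementary inequality
\begin{equation}\label{eq-basic}
  te^{1-t}\le 1\quad\text{for }t>0,\qquad\text{with equality only at }t=1.
\end{equation}

\section{Trajectories in the positive quadrant}\label{sec-quadrant}

In this section we look at three consecutive steps of \eqref{eq-main}. The assumption $\alpha\le1$ enters the argument only through the first lemma.

\begin{lemma}\label{lem-bound}
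For every $z\in\R^2_+$ we have
\begin{equation}\label{eq-three}
  x_{k+3}\le e^{1-x_k},\qquad k\ge0,
\end{equation}
and the trajectory $(F^k(z))_{k\ge0}$ lies in a compact subset of $\R^2_+$.
\end{lemma}

\begin{proof}
Two applications of \eqref{eq-main} give
\begin{equation}\label{eq-twice}
  x_{k+3}=x_{k+1}e^{2\alpha-x_k-x_{k+1}}
  =\bigl(x_{k+1}e^{1-x_{k+1}}\bigr)\,e^{2\alpha-2}\,e^{1-x_k}.
\end{equation}
The first two factors on the right are at most $1$, by \eqref{eq-basic} and $\alpha\le1$. This proves \eqref{eq-three}, and hence $x_k\le M:=\max\{x_0,x_1,x_2,e\}$ for all $k$.

If $x_{k+1}\le\alpha$, then $x_{k+3}\ge x_{k+2}$ by \eqref{eq-main}. If $x_{k+1}>\alpha$, then $x_{k+3}\ge\alpha e^{-2M}$ by \eqref{eq-twice}. By induction, $x_k\ge\min\{x_2,\alpha e^{-2M}\}>0$ for all $k\ge2$.
\end{proof}

\begin{lemma}\label{lem-period}
If $z\in\R^2_+$ and $F^3(z)=z$, then $z=\ua$.
\end{lemma}

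\begin{proof}
The numbers $v_k=\ln(x_k/\alpha)$ satisfy $v_{k+3}=v_k$, and $x_k-\alpha=v_{k+1}-v_{k+2}$ by \eqref{eq-main}. Therefore
\[
  \sum_{k=0}^{2}(x_k-\alpha)\ln\frac{x_k}{\alpha}
  =(v_1-v_2)v_0+(v_2-v_0)v_1+(v_0-v_1)v_2=0.
\]
Each term on the left is nonnegative and vanishes only if $x_k=\alpha$. Thus $x_0=x_1=\alpha$.
\end{proof}

\section{A Lyapunov function}\label{sec-lyapunov}

For $z\in\R^2_+$ put $w_k=\ln x_{k+3}-\ln x_k$ and define
\begin{equation}\label{eq-V}
  V(z)=\max\bigl\{|w_0|,\ |w_1|,\ |w_1-w_0|\bigr\}.
\end{equation}
This is a continuous function on $\R^2_+$. In order to show that it does not increase along trajectories, we first turn \eqref{eq-three} into a bound for a difference quotient.

\begin{lemma}\label{lem-mean}
If $x,y>0$ and $y\le e^{1-x}$, then there is $p\in(0,1)$ such that
\[
  y-x=p\,(\ln y-\ln x).
\]
\end{lemma}

\begin{proof}
For $x=y$ take $p=1/2$. For $x\ne y$ take the logarithmic mean
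\[
  p=\frac{y-x}{\ln y-\ln x}=\int_0^1x^{1-s}y^s\,ds>0.
\]
If $x=1$, then $y<1$, and the integral is less than $1$. If $x\ne1$, we replace $y$ in the integral by its upper bound $e^{1-x}$ and obtain
\[
  p\le\frac{x-e^{1-x}}{\ln x+x-1}
  =1-\frac{\ln x+e^{1-x}-1}{\ln x+x-1}.
\]
The numerator and the denominator of the last fraction vanish at $x=1$. Both are strictly increasing on $(0,\infty)$: this is clear for the denominator, and the derivative $(1-xe^{1-x})/x$ of the numerator is positive for $x\ne1$ by \eqref{eq-basic}. So for $x\ne 1$ they are nonzero and have the same sign, and $p<1$.
\end{proof}

\begin{proposition}\label{prop-V}
We have $V(\ua)=0$, and for every $z\in\R^2_+$
\begin{enumerate}
  \item[\textup{(i)}] $V(z)>0$ if $z\ne\ua$,
  \item[\textup{(ii)}] $V(F(z))\le V(z)$,
  \item[\textup{(iii)}] $V(F^3(z))<V(z)$ if $z\ne\ua$.
\end{enumerate}
\end{proposition}

\begin{proof}
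The equality $V(z)=0$ means that $x_3=x_0$ and $x_4=x_1$, that is, $F^3(z)=z$. Hence $V(\ua)=0$, and (i) follows from Lemma \ref{lem-period}.

By \eqref{eq-three} and Lemma \ref{lem-mean}, for each $k\ge0$ there is $p_k\in(0,1)$ with $x_{k+3}-x_k=p_kw_k$. Equation \eqref{eq-main} now gives
\begin{equation}\label{eq-diff}
  w_{k+2}-w_{k+1}=\ln\frac{x_{k+5}}{x_{k+4}}-\ln\frac{x_{k+2}}{x_{k+1}}
  =x_k-x_{k+3}=-p_kw_k.
\end{equation}
Equivalently, $w_{k+2}$ is the convex combination
\begin{equation}\label{eq-convex}
  w_{k+2}=(1-p_k)\,w_{k+1}+p_k\,(w_{k+1}-w_k).
\end{equation}
Write
\[
  V_k=V(F^k(z))=\max\bigl\{|w_k|,\ |w_{k+1}|,\ |w_{k+1}-w_k|\bigr\}.
\]
We have $|w_{k+1}|\le V_k$ by definition, $|w_{k+2}|\le V_k$ by \eqref{eq-convex}, and $|w_{k+2}-w_{k+1}|\le V_k$ by \eqref{eq-diff}. Thus $V_{k+1}\le V_k$ for all $k\ge 0$, which proves (ii).

Finally let $z\ne\ua$. Then $V_0>0$, and $|w_k|\le V_0$ for all $k\ge0$. Since all the coefficients are less than $1$, \eqref{eq-diff} shows that $|w_{k+1}-w_k|<V_0$ for all $k\ge1$. Since they are positive, \eqref{eq-convex} then shows that $|w_{k+2}|<V_0$ for all $k\ge1$. In particular $|w_3|$, $|w_4|$ and $|w_4-w_3|$ are all less than $V_0$. This is (iii).
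\end{proof}

\begin{remark}
The critical case explains the choice \eqref{eq-V}. For $\alpha=1$ the linearisation of $F$ at $\ua$ is $A(a,b)=(b,b-a)$, which preserves the hexagonal norm $\max\{|a|,|b|,|b-a|\}$. Moreover $A^3=-I$, so to first order $(w_0,w_1)$ equals $-2(z-\ua)$. Thus $V$ is a nonlinear version of a norm that the linearised map conserves.
\end{remark}

\section{Completing the proof of Theorem \ref{thm-main}}\label{sec-end}

We begin with convergence. Let $z\in\R^2_+$. By Proposition \ref{prop-V}\,(ii), the nonnegative sequence $V(F^k(z))$ is nonincreasing, so it has a limit $c$. By Lemma \ref{lem-bound}, the trajectory of $z$ stays in a compact subset of $\R^2_+$. Let $q=\lim_{j\to\infty}F^{k_j}(z)$ be any of its accumulation points. Then $q\in\R^2_+$, and by continuity
\[
  V(F^3(q))=\lim_{j\to\infty}V(F^{k_j+3}(z))=c=\lim_{j\to\infty}V(F^{k_j}(z))=V(q).
\]
Proposition \ref{prop-V}\,(iii) forces $q=\ua$. A sequence in a compact set with only one accumulation point converges, so $F^k(z)\to\ua$.

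It remains to prove local stability. Let $B$ be the open disc of radius $\eps\in(0,\alpha)$ centred at $\ua$. The set $F(\overline B)\setminus B$ is a compact, possibly empty, subset of $\R^2_+\setminus\{\ua\}$. By Proposition \ref{prop-V}\,(i), there is $m>0$ such that $V\ge m$ on this set. Consider the open neighbourhood
\[
  U=\{z\in B:\ V(z)<m\}
\]
of $\ua$. If $z\in U$, then $V(F(z))\le V(z)<m$. Hence $F(z)\notin F(\overline B)\setminus B$, so $F(z)\in B$, and therefore $F(z)\in U$. It follows that $F^n(U)\subseteq U\subseteq B$ for all $n\ge0$. As $\eps$ can be taken arbitrarily small, $\ua$ is locally stable, and Theorem \ref{thm-main} is proved. \qed

\end{document}
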